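\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\lp}{\lambda^+}
\newcommand{\mm}{\mu^-}

\title{A determinantal proof of the Pieri rule for skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The skew Pieri rule of Assaf and McNamara writes the product of a
  skew Schur function and a complete homogeneous symmetric function as
  a signed sum of skew Schur functions.  We prove this rule by changing
  one column of the Jacobi--Trudi matrix and evaluating the determinant
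  in two ways.  Apart from the Jacobi--Trudi identity, the proof needs
  only the fact that a determinant is multilinear and alternating.  In
  particular, it does not assume the classical Pieri rule.
\end{abstract}

\noindent\emph{Keywords:} Pieri rule, skew Schur functions,
Jacobi--Trudi identity.\\
\emph{MSC:} 05E05, 15A15.

\section{Introduction}\label{sec:intro}

Schur functions can be described either as sums over tableaux or as
determinants, and the difficulty of an identity often depends on which
description one chooses.  Among their most useful identities is the
Pieri rule, according to which multiplying $s_\la$ by $s_n$ adds a
horizontal strip to $\la$ in all possible ways.  Assaf and McNamara
\cite{AsMc11} discovered the corresponding rule for a skew shape
$\la/\mu$.  Roughly speaking, one adds a horizontal strip to $\la$,
removes a vertical strip from $\mu$, and records a minus sign for each
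cell removed.

Their proof is a sign-reversing involution built from row insertion
for skew tableaux.  Konvalinka \cite{Kon12} later gave a simpler
involution, also based on insertion, for the dual rule.  The shortest
earlier proof we know is due to Lam \cite[Appendix]{AsMc11}, who
deduces the skew rule from the two classical Pieri rules by means of
the Hall inner product.  Lam, Lauve and Sottile \cite{LLS11} extended
that argument to dual Hopf algebras.  The rule can also be obtained
from a $q$-binomial theorem for Macdonald polynomials \cite{War13},
from commutation relations between operators \cite{BMOR}, from a
quasisymmetric analogue \cite{TeWi}, and from the skew Cauchy identity
\cite{JiLi26}.

Our purpose is to show that the rule can be read directly from the
Jacobi--Trudi determinant.  Give $\la/\mu$ one extra empty row, and in
the last column of its Jacobi--Trudi matrix replace each $h_r$ by
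$h_r+h_{r+1}+\cdots$.  This multiplies the determinant by
$1+h_1+h_2+\cdots$.  Expanding the new determinant by linearity in the
columns produces the vertical strips and their signs, and then
linearity in the rows produces the horizontal strips.

The closest precedents concern the case $\mu=\emptyset$.  Tamvakis
\cite{Tam12} derives the classical Pieri rule from the Jacobi--Trudi
identity, and a determinant with an altered last column appears in
Grinberg's first pre-Pieri rule \cite[Theorem~2.1]{Gri21}.  The two
devices we use are also classical.  Subtracting adjacent rows to sum
over interlacing partitions is familiar from the branching rule for
Schur polynomials, and discarding determinants with a repeated row or
column is the usual way to reach vertical strips (see, for instance,
\cite[Section~2]{vLe06}).  What appears to be new is that, applied to
the two sides of one matrix, they prove the skew rule.

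Section~\ref{sec:prelims} fixes notation, and
Section~\ref{sec:skewpieri} states the rule.  We treat horizontal
strips in Section~\ref{sec:rows} and vertical strips in
Section~\ref{sec:columns}, where the proof is completed.
Section~\ref{sec:conclusion} compares it with Lam's.  So that nothing
in the proof rests on a citation, Appendix~\ref{sec:jt} derives the
Jacobi--Trudi identity from tableaux.

\section{Preliminaries}\label{sec:prelims}

Our general references are \cite{Mac95,ECII}.  A \emph{partition}
$\la=(\la_1,\la_2,\ldots)$ is a weakly decreasing sequence of
nonnegative integers with finitely many nonzero terms, called its
\emph{parts}.  We identify $\la$ with its Young diagram and write
$\la^t$ for its transpose.  When $\mu\subseteq\la$, the \emph{skew
shape} $\la/\mu$ consists of the cells of $\la$ outside $\mu$, and
$|\la/\mu|$ is the number of these cells.

A skew shape is a \emph{horizontal strip} if it has at most one cell
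in each column, and a \emph{vertical strip} if it has at most one cell
in each row.  With the convention $\la_0=\infty$, a sequence of
integers $\lp$ is a partition such that $\lp/\la$ is a horizontal
strip exactly when
\begin{equation}\label{equ:interlace}
  \la_i \le \lp_i \le \la_{i-1} \qquad \text{for all } i\ge1.
\end{equation}
The point to notice is that these conditions restrict each $\lp_i$
separately.

A \emph{semistandard Young tableau} (SSYT) of shape $\la/\mu$ assigns
positive integers to the cells so that rows weakly increase and
columns strictly increase.  The \emph{skew Schur function} is
$s_{\la/\mu}=\sum_T x^T$, where $T$ runs over these tableaux and the
exponent of $x_i$ in $x^T$ is the number of entries of $T$ equal to
$i$.  It is homogeneous of degree $|\la/\mu|$.  We write
$s_\la=s_{\la/\emptyset}$, and $h_n=s_n$ for a single row of $n$
cells, with $h_0=1$ and $h_r=0$ for $r<0$.  We compute with formal
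power series in $x_1,x_2,\ldots$, and every infinite sum below has
only finitely many nonzero terms in each degree.

The one property of skew Schur functions that we need is the
\emph{Jacobi--Trudi identity} \cite[I.(5.4)]{Mac95},
\cite[Theorem~7.16.1]{ECII}: if $\beta\subseteq\alpha$ are partitions
with at most $N$ parts, then
\begin{equation}\label{equ:jt}
  s_{\alpha/\beta}=\det\bigl(h_{\alpha_i-\beta_j-i+j}\bigr)_{i,j=1}^N .
\end{equation}

\section{The skew Pieri rule}\label{sec:skewpieri}

The classical Pieri rule says that $s_\la h_n$ is the sum of the
$s_{\lp}$ for which $\lp/\la$ is a horizontal strip with $n$ cells.
It is the case $\mu=\emptyset$ of the theorem we shall prove.

\begin{theorem}[Assaf--McNamara \cite{AsMc11}]\label{thm:skewpieri}
  Let $\la/\mu$ be a skew shape and let $n\ge1$.  Then
  \begin{equation}\label{equ:skewpieri}
    s_{\la/\mu}\,h_n=\sum_{k=0}^n(-1)^k\sum_{\lp,\,\mm}s_{\lp/\mm},
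  \end{equation}
  where $\lp$ and $\mm$ run over the partitions for which $\lp/\la$ is
  a horizontal strip with $n-k$ cells and $\mu/\mm$ is a vertical
  strip with $k$ cells.
\end{theorem}

The ring of symmetric functions has an automorphism $\omega$ with
$\omega(s_{\la/\mu})=s_{\la^t/\mu^t}$ \cite[I.(5.6)]{Mac95}.  As in
\cite{AsMc11}, applying it to the rule for $\la^t/\mu^t$ gives the
rule for the single column $e_n=\omega(h_n)$.

\begin{corollary}
  Equation~\eqref{equ:skewpieri} remains true when $h_n$ is replaced
  by $e_n$ and the words ``horizontal'' and ``vertical'' are
  exchanged.
\end{corollary}

\begin{example}\label{exa:rule}
  For $\la/\mu=22/1$ and $n=2$, the theorem reads
  \[
    s_{22/1}\,h_2=s_{42/1}+s_{321/1}+s_{222/1}-s_{32}-s_{221}.
  \]
\end{example}

We will prove \eqref{equ:skewpieri} for all $n$ at once.  From now on,
fix $\la/\mu$, and let $\lp/\la$ denote a horizontal strip and
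$\mu/\mm$ a vertical strip, both of arbitrary size.  Fix also $N\ge1$
with $\la_N=0$.  Then $\mu_N=0$, and by \eqref{equ:interlace} every
$\lp$ has at most $N$ parts.

\section{Row subtraction}\label{sec:rows}

We first collect the sum over all horizontal strips into one
determinant.

\begin{definition}
  For $r\in\mathbb{Z}$ and $\nu\in\mathbb{Z}^N$, let
  \[
    H_r=h_r+h_{r+1}+h_{r+2}+\cdots
    \qquad\text{and}\qquad
    D(\nu)=\det\bigl(H_{\la_i-\nu_j-i+j}\bigr)_{i,j=1}^N .
  \]
\end{definition}

\begin{lemma}\label{lem:rows}
  If $\nu\subseteq\la$ is a partition, then
  $D(\nu)=\sum_{\lp}s_{\lp/\nu}$.
\end{lemma}

\begin{proof}
  Subtract row $i-1$ from row $i$ for $i=N,N-1,\ldots,2$, in that
  order.  The $(i,j)$ entry becomes
  \[
    \sum_{p=\la_i}^{\la_{i-1}}h_{p-\nu_j-i+j},
  \]
  and the first row already has this form because $\la_0=\infty$.
  Expand by linearity in each row, writing $\lp_i$ for the value of
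  $p$ chosen in row $i$.  By \eqref{equ:interlace} there is one term
  for each horizontal strip $\lp/\la$, and by \eqref{equ:jt} that term
  is $s_{\lp/\nu}$.
\end{proof}

\section{A column expansion}\label{sec:columns}

The vertical strips and their signs come from the relation
$h_r=H_r-H_{r+1}$.

\begin{lemma}\label{lem:columns}
  We have $H_0\,s_{\la/\mu}=\sum_{\mm}(-1)^{|\mu/\mm|}D(\mm)$.
\end{lemma}

\begin{proof}
  Since $\la_N=\mu_N=0$, the last row of the Jacobi--Trudi matrix
  $(h_{\la_i-\mu_j-i+j})_{i,j=1}^N$ is $(0,\ldots,0,1)$.  Let $M$ be
  obtained from this matrix by replacing each $h_r$ in the last column
  by $H_r$.  The last row of $M$ is $(0,\ldots,0,H_0)$ and its first
  $N-1$ columns are unchanged, so $\det M=H_0\,s_{\la/\mu}$.

  Now write $h_r=H_r-H_{r+1}$ in those $N-1$ columns and expand by
  linearity in each of them.  This gives
  \[
    \det M=\sum_\nu(-1)^{\sum_j(\mu_j-\nu_j)}D(\nu),
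  \]
  where $\nu_j\in\{\mu_j,\mu_j-1\}$ for $j<N$ and $\nu_N=0$.  If
  $\nu_j<\nu_{j+1}$ for some $j$, then
  $\nu_{j+1}\le\mu_{j+1}\le\mu_j\le\nu_j+1$ forces
  $\nu_{j+1}=\nu_j+1$.  In that case columns $j$ and $j+1$ of $D(\nu)$
  are equal, so $D(\nu)=0$.  The remaining $\nu$ are weakly decreasing
  and end in $0$, so they are exactly the partitions $\mm$ for which
  $\mu/\mm$ is a vertical strip.
\end{proof}

\begin{example}
  For $\la/\mu=22/1$ and $N=3$, the matrix in the proof is
  \[
    M=\begin{pmatrix} h_1&h_3&H_4\\ 1&h_2&H_3\\ 0&0&H_0\end{pmatrix}.
  \]
  Its determinant expands as $D(1,0,0)-D(0,0,0)-D(1,-1,0)+D(0,-1,0)$.
  The last two terms have equal second and third columns.  By
  Lemma~\ref{lem:rows}, the first two give
  $\sum_{\lp}s_{\lp/1}-\sum_{\lp}s_{\lp}$, whose part of degree $5$ is
  the sum in Example~\ref{exa:rule}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:skewpieri}]
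  Substituting Lemma~\ref{lem:rows} into Lemma~\ref{lem:columns} gives
  \[
    (1+h_1+h_2+\cdots)\,s_{\la/\mu}
    =\sum_{\lp,\,\mm}(-1)^{|\mu/\mm|}s_{\lp/\mm}.
  \]
  In degree $|\la/\mu|+n$, the left side is $s_{\la/\mu}\,h_n$ and the
  right side consists of the terms with $|\lp/\la|+|\mu/\mm|=n$.  This
  is \eqref{equ:skewpieri}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Comparison with Lam's proof}

Lam's computation \cite[Appendix]{AsMc11} is brief, but it begins after
much of the theory of symmetric functions is in place.  Writing
$f^\perp$ for the adjoint of multiplication by $f$ under the Hall
inner product, it uses the orthonormality of the Schur functions, the
formula $s_\mu^\perp s_\la=s_{\la/\mu}$, the product rule for
$h_n^\perp(fg)$, the relation $\sum_i(-1)^ie_ih_{n-i}=0$, and the
classical Pieri rules for both $h_n$ and $e_n$.  The two kinds of
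strip enter only through those classical rules.

The proof above uses none of these facts.  Its only input is
\eqref{equ:jt}, and each kind of strip arises from a single expansion
of a determinant.  The classical Pieri rule is proved along the way.

\subsection{What the other approaches give}

The earlier methods retain advantages of their own.  The involution of
\cite{AsMc11} shows which tableaux cancel in \eqref{equ:skewpieri},
whereas our argument provides no such pairing.  The Hopf-algebraic
method \cite{LLS11} yields a rule for the product of two arbitrary skew
Schur functions, which we have not treated, and it applies to families
for which no determinantal formula is available.

\appendix
\section{The Jacobi--Trudi identity}\label{sec:jt}

We recall a standard proof of \eqref{equ:jt} by induction on the
number of variables.  It uses the same kind of row subtraction as
Lemma~\ref{lem:rows}.

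\begin{proof}[Proof of \eqref{equ:jt}]
  We allow any partitions $\alpha,\beta$ with at most $N$ parts,
  setting $s_{\alpha/\beta}=0$ if $\beta\not\subseteq\alpha$.  A
  superscript $(m)$ means that $x_{m+1},x_{m+2},\ldots$ are set to
  zero.  It suffices to show for every $m\ge0$ that
  $A=\bigl(h^{(m)}_{\alpha_i-\beta_j-i+j}\bigr)_{i,j=1}^N$ has
  determinant $s^{(m)}_{\alpha/\beta}$.

  For $m=0$, the $(i,j)$ entry of $A$ is $1$ if
  $\alpha_i-i=\beta_j-j$ and $0$ otherwise.  Both of these sequences
  strictly decrease, so $A$ is the identity matrix if $\alpha=\beta$
  and has a zero row if not.  This agrees with
  $s^{(0)}_{\alpha/\beta}$.

  For $m\ge1$, subtract $x_m^{\alpha_i-\alpha_{i+1}+1}$ times row $i+1$
  from row $i$ for $i=1,\ldots,N-1$, in that order.  By repeated use
  of $h^{(m)}_r=h^{(m-1)}_r+x_mh^{(m)}_{r-1}$, the $(i,j)$ entry becomes
  \[
    \sum_{p=\alpha_{i+1}}^{\alpha_i}x_m^{\alpha_i-p}\,
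    h^{(m-1)}_{p-\beta_j-i+j}.
  \]
  Row $N$ already has this form, because $\alpha_{N+1}=0$ and
  $h_{p-\beta_j-N+j}=0$ for $p<0$.  Linearity in the rows, together
  with the induction hypothesis, gives
  \[
    \det A=\sum_\gamma x_m^{|\alpha/\gamma|}\,s^{(m-1)}_{\gamma/\beta},
  \]
  summed over the partitions $\gamma$ with
  $\alpha_{i+1}\le\gamma_i\le\alpha_i$ for all $i$, that is, with
  $\alpha/\gamma$ a horizontal strip.  This sum is
  $s^{(m)}_{\alpha/\beta}$, since an SSYT of shape $\alpha/\beta$ with
  entries at most $m$ is the same thing as a horizontal strip
  $\alpha/\gamma$ filled with $m$'s together with an SSYT of shape
  $\gamma/\beta$ with entries at most $m-1$.
\end{proof}

\end{document}
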